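\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\st}[2]{\langle #1,#2\rangle}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\Pol}{\mathcal P}
\newcommand{\one}{\mathbf 1_0}

\title{Undecidability of the Optimal Control of\\ Dynamic Bipartite Matching Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a dynamic bipartite matching model, one demand item and one supply item arrive at each step, with independent random classes, and a controller matches compatible items so as to minimize a linear holding cost. The optimal policy is known for a few families of graphs, where it is described by priorities and thresholds. Its characterization on an arbitrary graph has been an open problem. We show that no effective characterization exists. For the average cost problem, and for the discounted cost problem with any rational discount factor in $(0,1)$, we construct one graph, one cost vector and one state with six items such that no algorithm can find an optimal decision in this state from the arrival probabilities. We also show that switching surfaces are universal: for every integer polynomial, there is a model in which the optimal choice between two edges is given exactly by the sign of this polynomial at the queue lengths. All our models are stabilizable and have positive rational costs and arrival probabilities.
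\end{abstract}

\section{Introduction}

Stochastic matching models describe systems in which items of several classes arrive at random, wait, and leave in compatible pairs. Organ exchanges, ride-hailing services and online marketplaces are typical examples. The bipartite model goes back to \cite{CKW}, and its stability region was determined in \cite{BGM}. Non-bipartite graphs were treated in \cite{MM}.

Once a system can be stabilized, one wants to know which policy minimizes its holding cost. Cadas, Doncel and Bu\v{s}i\'c \cite{CDB} studied this question by dynamic programming. They proved that priorities and a threshold are optimal on the $N$-shaped graph and, under conditions on the costs, on complete graphs with one edge removed. They also found conditions under which the pendant edges of a tree have priority, and they left the case of an arbitrary bipartite graph open. Later exact results concern quasi-complete graphs and pendant edges \cite{CDB22}, and the $N$-shaped graph with single arrivals \cite{JM}. For general graphs, the known optimality results are asymptotic \cite{GW,BM,NBM}.

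Several hardness results are known for related systems. The optimal control of queueing networks with routing and sequencing is EXP-complete in the setting of \cite{PT}. The optimal throughput of a bipartite matching model with impatient agents is NP-hard to approximate \cite{YV}. The stability of certain prescribed priority policies in queueing networks is undecidable \cite{Gam,GK}. In the latter results the policy is part of the construction and can be programmed directly. A matching model offers much less freedom. Items never change class, every combination of a demand and a supply can arrive at every step, and the policy is whatever minimizes the cost. To our knowledge, no undecidability result was known for its optimal control.

In this paper, we answer the open question of \cite{CDB} in the negative. We work in the model of that paper, under its stability condition, and we treat both of its cost criteria.

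\begin{itemize}
\item We first show that every algebraic hypersurface defined over the rationals is a switching surface (Theorem~\ref{thm:universal}). Given an integer polynomial $P$ in $r$ variables, we build a model with two competing edges and $r$ distinguished queues. When these queues have lengths $y$, up to a fixed offset, the first edge is optimal if $P(y)\ge0$ and the second if $P(y)\le0$.
\item We then show that optimal decisions cannot be computed (Theorem~\ref{thm:main}). We fix a graph, its costs, the demand distribution and a state with six items. From a Turing machine we compute a rational supply distribution such that the optimal decision in this state reveals the output of the machine, if the machine halts with output 1 or 2.
\end{itemize}

Hence no general description of the optimal policy, by thresholds, indices or other means, can be one that an algorithm evaluates from the parameters of the model.

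The proofs use models in which the controller keeps two supply items in reserve. One of them belongs to a family of symmetric classes, and we study the effect on the value function of exchanging it for another member of the family. The value function is not explicit, but these differences satisfy an exact closed system of equations. We tune the arrival probabilities so that the solution is a prescribed polynomial times an exponential. With three symmetric classes, the minimum in the Bellman equation adds a nonlinear term, which detects whether the polynomial is negative anywhere. We conclude by the negative solution of Hilbert's tenth problem.

Three ingredients have precedents. A reserve of supply items that must cover the demand classes, together with a flexible demand class, is used in \cite{YV}. Value differences that obey a linear recurrence are used in \cite{PB} to prove Positivity-hardness for Markov decision processes with one counter. Polynomials are encoded in probabilistic automata that read their letters in a fixed order in \cite{Bell}.

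Section~\ref{sec:model} presents the model and the two external results that we need. Section~\ref{sec:circuit} introduces a family of graphs and derives the equations for the value differences. We treat polynomial switching surfaces in Section~\ref{sec:poly} and undecidability in Section~\ref{sec:undec}, and we conclude in Section~\ref{sec:conclusion}. The appendices contain the technical proofs.

\section{Model Description}\label{sec:model}

The demand nodes $\mathcal D$ and the supply nodes $\mathcal S$ are the two sides of a finite connected bipartite graph. At each step, a demand item of class $i$ and a supply item of class $j$ arrive with probability $\alpha_i\beta_j>0$, independently of the past. We write $e_{(i,j)}$ for the vector made of these two items and $A$ for the random arrival vector. The stability condition of \cite{BGM} is
\begin{equation}\label{eq:ncond}
\alpha(X)<\beta(\mathcal S(X))\quad\text{and}\quad\beta(Y)<\alpha(\mathcal D(Y))
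\end{equation}
for all nonempty proper subsets $X\subset\mathcal D$ and $Y\subset\mathcal S$, where $\mathcal S(X)$ and $\mathcal D(Y)$ are their neighborhoods.

A state is a vector $q$ of queue lengths with as many demand items as supply items, and $|q|$ is its number of items. In the state $x$ observed after the arrivals, the controller chooses a decision $u\in U_x$, that is, a sum $u\le x$ of vectors $e_{(i,j)}$ over edges of the graph. The next state is $x-u$. The holding cost is $c(q)=\sum_kc_kq_k$, with $c_k>0$. We charge it after the matchings, while \cite{CDB} charges it after the following arrivals. The expected costs per step differ by the constant $\E[c(A)]$, so the optimal policies are the same.

For a discount factor $\theta\in(0,1)$, the value function satisfies the Bellman equation
\begin{equation}\label{eq:bellman}
W_\theta(q)=c(q)+\theta\,\E[V_\theta(q+A)],\qquad V_\theta(x)=\min_{u\in U_x}W_\theta(x-u).
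\end{equation}
It is the limit of value iteration started at zero, and it grows at most linearly. The average cost of a policy is the limit superior of its expected cost per step. We refer to the average cost problem as the case $\theta=1$.

\subsection{Preliminaries}

As in \cite{CDB}, we solve the average cost problem by letting the discount factor tend to one.

\begin{theorem}[{\cite{Sennott}, \cite[Section 8.10]{Puterman}}]\label{thm:sennott}
Suppose that $(1-\theta)W_\theta(0)$ is bounded, and that $-C\le W_\theta(q)-W_\theta(0)\le C(q)$ for all $q$ and $\theta<1$, where $C$ and $C(q)$ are finite. Then, along some sequence $\theta\uparrow1$, the functions $W_\theta-W_\theta(0)$ converge pointwise to a function $W_1$, and $(1-\theta)W_\theta(0)$ converges to the optimal average cost $g^*$. A stationary policy that always minimizes $W_1(x-u)$ is average optimal.
\end{theorem}

Since $A$ takes finitely many values, $W_1$ satisfies \eqref{eq:bellman} with $g^*$ added to the left-hand side. For $\theta\in(0,1]$, we say that a decision $u$ is \emph{optimal} in $x$ if it minimizes $W_\theta(x-u)$. A state is \emph{accessible} if it can be reached from the empty system through states in which the optimal decision is unique and is taken. Our theorems concern accessible states only. Lemma~\ref{lem:average} shows that every optimal stationary policy has to take an optimal decision there, so the results do not depend on the way the average cost problem is solved.

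The second external result is the theorem of Davis, Putnam, Robinson and Matiyasevich.

\begin{theorem}[\cite{Mat}]\label{thm:mrdp}
For every recursively enumerable set $E\subset\N$, there are an integer $k\ge1$ and an integer polynomial $P$ such that $n\in E$ if and only if $P(n,v)=0$ for some $v\in\N^k$.
\end{theorem}

For $\mu\in\{1,2\}$, let $E_\mu$ be the set of $n$ such that the $n$-th Turing machine halts on the empty input with output $\mu$. These two sets are recursively enumerable, and no decidable set contains $E_1$ and avoids $E_2$ \cite{Rogers}.

From now on, we fix a rational $\theta\in(0,1]$ and write $W$ and $V$ for $W_\theta$ and $V_\theta$.

\section{Circuit Graphs}\label{sec:circuit}

All our models are built from the following data.

\begin{definition}[Circuit]
A circuit consists of integers $r\ge1$ and $M\in\{2,3\}$, \emph{gates} $1,\dots,N$ with \emph{levels} $1=\ell(1)\le\dots\le\ell(N)=r+1$, and a set of arcs $a\to a'$ with $a<a'$. Each arc is positive or negative.
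\end{definition}

The supply nodes of the associated matching graph are a node $z$ and the \emph{tokens}. The tokens are the \emph{marks} $m_1,\dots,m_M$, the \emph{keys} $k_{a,\mu}$ for $a\le N$ and $\mu\le M$, and one more node $s_*$. A positive arc $a\to a'$ \emph{links} the keys $k_{a,\mu}$ and $k_{a',\nu}$ when $\mu=\nu$, and a negative arc links them when $\mu\ne\nu$.

The demand nodes are the \emph{counters} $d_1,\dots,d_r$, a node $d_*=d_{r+1}$, and a set $\mathcal T$ of \emph{tests}. The node $d_*$ is adjacent to all supply nodes, and each counter is adjacent to all tokens. A test $t$ is adjacent to all tokens outside a set $R_t$, and it has a weight $w_t$. For a multiset $S$ of tokens, let $w(S)$ be the total weight of the tests that are adjacent to no token of $S$. Put $\kappa_a=4(N+1-a)$ for $0\le a\le N$, and $\gamma_i=\gamma_{r+1}+4(r+1-i)$ for $i\le r$. The tests are the following:
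\begin{itemize}
\item for each linked pair of keys, of gates $a$ and $a'$, a test with $R_t$ equal to this pair and with weight $2(a+a')=\kappa_0-(\kappa_a+\kappa_{a'})/2$; we define $\gamma_{r+1}$ as one plus the sum of all these weights;
\item a test $t_0$ with $R_{t_0}=\{m_1,\dots,m_M\}$ and weight $2\kappa_0+2\gamma_1$;
\item for each $\mu\le M$, a test $t_\mu$ with $R_{t_\mu}=\{m_\mu,k_{N,\mu}\}$ and weight 1;
\item for each key $k_{a,\mu}$, a test with $R_t=\{k_{a,\mu}\}$, whose weight is the positive integer that makes $w(\{k_{a,\mu}\})=\kappa_0+\gamma_{\ell(a)}+2$.
\end{itemize}

The costs and the arrival probabilities depend on a small rational $\eps>0$ and on rational \emph{rates} $b_1,\dots,b_N\in(0,3]$:
\begin{center}
\begin{tabular}{lccccccc}
\toprule
node & $z$ & $m_\mu$ & $k_{a,\mu}$ & $s_*$ & $d_i$, $i\le r$ & test $t$ & $d_*$\\
\midrule
cost & $\kappa_0$ & $\kappa_0$ & $\kappa_a$ & $1$ & $\gamma_i$ & $w_t/(\theta\eps^2)$ & $\gamma_{r+1}$\\
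probability & $\eps$ & $\eps^2$ & $b_a\eps^2$ & $\beta_*$ & $\eps$ & $\eps$ & $\alpha_*$\\
\bottomrule
\end{tabular}
\end{center}
Here $\alpha_*$ and $\beta_*$ are the remaining probabilities, both equal to $1-O(\eps)$. Throughout the paper, $\eps$ is assumed to be small enough. This condition and the constants in $O(\cdot)$ depend on the circuit and on $\theta$, but not on the rates or on the state.

Condition \eqref{eq:ncond} holds. Indeed, a set that contains $d_*$ or $s_*$ is adjacent to the whole opposite side. Any other nonempty set has probability $O(\eps)$ and is adjacent to $s_*$ or $d_*$.

The nodes play the following roles. Tests are expensive, so the controller keeps tokens in reserve for them. A mark and a key form a suitable reserve, and the key is replaced along the arcs of the circuit as new keys arrive. Each discarded token removes one counter item. The token $s_*$ arrives at almost every step and supersedes any reserve, which makes the effective horizon short even when $\theta=1$.

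\subsection{Value Function Properties}

For $y\in\N^r$ and a multiset $S$ of tokens, let $\st yS$ be the state made of $y_i$ items of each counter $d_i$, the tokens $S$, $(|S|-|y|)^+$ items $d_*$ and $(|y|-|S|)^+$ items $z$. Let $e_1,\dots,e_r$ be the unit vectors of $\N^r$, and $e_{r+1}=0$. Let $\tau(y)$ be the least $i$ with $y_i>0$, with $\tau(0)=r+1$. The map $Dy=y-e_{\tau(y)}$ removes the most expensive counter item, if there is one. For every token $j$,
\begin{equation}\label{eq:cost}
c\st y{S+j}=c\st{Dy}S+c_j+\gamma_{\tau(y)}.
\end{equation}

The first lemma settles the technical questions raised by the average cost problem. It is proved in Appendix~\ref{app:average}.

\begin{lemma}\label{lem:average}
(a) The assumptions of Theorem~\ref{thm:sennott} hold. (b) Every stationary policy that is optimal from the empty system takes an optimal decision in every accessible state.
\end{lemma}

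\begin{definition}[Improvement]
An improvement of a state is one of the following two operations:
\begin{itemize}
\item[(i)] replacing an item by one on the same side, whose cost is not larger and whose neighborhood contains that of the first item;
\item[(ii)] deleting an item $d_*$ and an item $z$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:improve}
If $q'$ is obtained from $q$ by improvements, then $W(q)-W(q')\ge c(q)-c(q')$. In particular, suppose that $q$ has no test, that its tokens are $S$, and that its counter vector is obtained from $y$ by removing at most $l$ items. Then $W(q)\ge W\st{D^ly}S$, and the inequality is strict unless the two states are equal.
\end{lemma}

\begin{proof}
Call a function monotone if improvements do not increase it. The cost is monotone, and the expectation over $A$ preserves this property. We check that the minimum over decisions preserves it too. Let $x'$ be an improvement of $x$, and take a matching of $x$. In case (i), the same matching can be used in $x'$. In case (ii), if the deleted $z$ is matched, we may assume that its partner is the deleted $d_*$, and we omit this pair. If only the deleted $d_*$ is matched, we leave its partner unmatched in $x'$. This partner then takes the place of $z$, which is an improvement of type (i). If neither is matched, we use the same matching. By value iteration, and by a further limit if $\theta=1$, $V$ is monotone. The Bellman equation now gives the first claim.

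For the second claim, sort the counter items by decreasing cost. The $j$-th item of $q$ costs at least as much as the $(j+l)$-th item of $y$. We can therefore improve the counter items of $q$ into those of $D^ly$ and some items $d_*$, and then delete pairs $(d_*,z)$. Each operation that changes the state decreases its cost strictly.
\end{proof}

The next proposition says that a small reserve matters for essentially one step. The error bound is uniform in the queue lengths. The proof is in Appendix~\ref{app:estimate}.

\begin{proposition}\label{prop:estimate}
There is a function $G$ on $\N^r$ such that, for all $y\in\N^r$ and $|S|\le3$,
\[
W\st yS=c\st yS+w(S)+G(D^{|S|}y)+O(\eps).
\]
\end{proposition}

\subsection{Optimal decision rule}

Let $x$ be a state with counter vector $y$ and a multiset $\Sigma$ of at most three tokens. Suppose that $x$ has either no test, or a single test that is adjacent to some token of $\Sigma$.

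\begin{definition}[Candidates and scores]
If $x$ has no test, its candidates are the states $\st{D^{|\Sigma|-|S|}y}S$ with $S\subset\Sigma$. Otherwise, they are the states $\st{D^{|\Sigma|-1-|S|}y}S$ with $S\subset\Sigma-j$, where $j\in\Sigma$ is adjacent to the test. The score of a candidate is the integer obtained by adding $w(S)$ to its cost.
\end{definition}

Every candidate can be reached from $x$. We serve the test, match the other discarded tokens with the most expensive counter items and then with items $d_*$, and match $d_*$ with $z$ as often as possible. We identify a candidate with the multiset $S$ that it keeps.

\begin{proposition}\label{prop:rule}
Every optimal decision in $x$ leads to a candidate of minimal score.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:improve}, a decision that leaves no test either leads to a candidate or is strictly worse than one. The argument of $G$ in Proposition~\ref{prop:estimate} is the same for all candidates. Since scores are integers, a smaller score gives a strictly smaller value.

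Suppose that a decision leaves the test $t$ and the tokens $S$. Replacing $t$ by $d_1$ and using Lemma~\ref{lem:improve}, we see that its value is at least $c_t-\gamma_1+W\st{D^{|\Sigma|-|S|}(y+e_1)}S$. As $D^{|\Sigma|}(y+e_1)=D^{|\Sigma|-1}y$, the last term is within $O(1)$ of the value of any candidate, by Proposition~\ref{prop:estimate} and \eqref{eq:cost}. Since $c_t\ge\eps^{-2}$, the decision is not optimal.
\end{proof}

Let $y'$ be the counter vector of the candidates that keep two tokens, and $\gamma=\gamma_{\tau(y')}$. By \eqref{eq:cost}, the scores are as follows, up to a common constant.
\begin{center}
\begin{tabular}{ll}
\toprule
tokens kept & score\\
\midrule
$s_*$ alone & $1$\\
a key of gate $a$ alone & $\kappa_a+\kappa_0+\gamma_{\ell(a)}+2$\\
a mark and a key of gate $a$ & $\kappa_a+\kappa_0+\gamma$, plus 1 for $\{m_\mu,k_{N,\mu}\}$\\
two linked keys, of gates $a,a'$ & $(\kappa_a+\kappa_{a'})/2+\kappa_0+\gamma$\\
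two distinct unlinked keys, of gates $a,a'$ & $\kappa_a+\kappa_{a'}+\gamma$\\
only marks, or nothing & at least $2\kappa_0+\gamma_1$\\
\bottomrule
\end{tabular}
\end{center}
Let $F_\ell=\{y\in\N^r:\tau(y)\ge\ell\}$, so that $F_1=\N^r$ and $F_{r+1}=\{0\}$. We obtain the following rules, in which $m$ is a mark and $k,k'$ are distinct keys.
\begin{itemize}
\item[(R1)] $\{s_*\}$ beats every other candidate. The last row is worse than all the other rows. Moreover, $\{k\}$ beats $\{k,k\}$, and if $k$ is not a key of gate $N$, then $\{m,k\}$ beats every triple that contains it.
\item[(R2)] For a key $k$ of gate $a$, $\{m,k\}$ beats $\{k\}$ if $y'\in F_{\ell(a)}$, and $\{k\}$ beats $\{m,k\}$ otherwise. Both scores decrease strictly with $a$.
\item[(R3)] If $k$ and $k'$ are linked, the score of $\{k,k'\}$ lies strictly between those of $\{m,k\}$ and $\{m,k'\}$. Otherwise, it is smaller than both.
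\end{itemize}

\subsection{Propagation of Value Differences}

Permuting the indices $1,\dots,M$ simultaneously in the marks and the keys, and permuting the tests accordingly, preserves the model. Hence $W\st y{\{m_\mu,k_{a,\nu}\}}$ depends on $\mu$ and $\nu$ only through whether they are equal.

\begin{definition}[Signal and source]
The signal of gate $a$ is
\[
f_a(y)=W\st y{\{m_1,k_{a,1}\}}-W\st y{\{m_2,k_{a,1}\}}\quad\text{for }y\in F_{\ell(a)},
\]
and $f_a(y)=0$ elsewhere. Its source is $g_a=\sum_{a\to a'}\pm\, b_{a'}f_{a'}$, with the signs of the arcs.
\end{definition}

By Proposition~\ref{prop:estimate}, the signals are bounded, and $f_N=\rho\one$ with $\rho=1+O(\eps)>0$. Here $\one$ is the indicator of $y=0$. We will not need the exact value of $\rho$. The signal of gate 1 governs an actual decision.

\begin{lemma}\label{lem:read}
Let $d=d_1$ and $y\in\N^r$, or let $d=d_*$ and $y=0$. The state $\st y{\{m_1,k_{1,1}\}}+e_{(d,m_2)}$ is accessible. In this state, $e_{(d,m_1)}$ is optimal if and only if $f_1(y)\ge0$, and $e_{(d,m_2)}$ is optimal if and only if $f_1(y)\le0$. No other decision is optimal.
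\end{lemma}

\begin{proof}
Start from the empty system, and let $(d_*,k_{1,1})$, $(d_*,m_1)$ and then $y_i$ pairs $(d_i,z)$ for each $i$ arrive. Since $\ell(1)=1$, rules (R1) and (R2) show that all the tokens are kept, which leads to $\st y{\{m_1,k_{1,1}\}}$. After the arrival of $(d,m_2)$, the candidates of minimal score are $\st y{\{m_\mu,k_{1,1}\}}$ for $\mu=1,2$.
\end{proof}

For a function $f$ on $\N^r$, put $f^-=\max(-f,0)$ and
\[
\Lambda f(y)=\sum_{i=1}^{r+1}\alpha_{d_i}f(y+e_i),\qquad \Gamma f(y)=\sum_{i=1}^{r+1}\alpha_{d_i}f(D(y+e_i)).
\]
Let $\omega_a=1+b_a+\sum_{a'\to a}n_{a'a}b_{a'}$, where $n_{a'a}$ is 1 for a positive arc and $M-1$ for a negative arc. The equation below is exact. Proposition~\ref{prop:estimate} only serves to identify the optimal decisions.

\begin{proposition}\label{prop:signal}
For every gate $a<N$, the following holds on $F_{\ell(a)}$:
\begin{equation}\label{eq:signal}
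f_a=\theta\eps\Lambda f_a+\theta\eps^2\Gamma\big(\omega_af_a+g_a-(M-2)f_a^-\big)
+\theta\eps^3\big(\chi_af_a+h_ag_a-(M-2)\chi'_af_a^-\big).
\end{equation}
Here $h_a\in\N$, and $\chi_a,\chi'_a$ are affine functions of $b_1,\dots,b_a$ with coefficients in $\N$. All these integers depend only on the circuit.
\end{proposition}

\begin{proof}
Let $k=k_{a,1}$ and $y\in F_{\ell(a)}$. By the Bellman equation, $f_a(y)$ is $\theta$ times the difference of $\E[V(\st y{\{m,k\}}+A)]$ between $m=m_1$ and $m=m_2$. Every test is adjacent to $m$ or to $k$, so Proposition~\ref{prop:rule} applies after every arrival. We list the contributions to the difference, before weighting them by their probabilities.

Put $\tilde f_a=f_a-(M-2)f_a^-$. If $y'\in F_{\ell(a)}$ and $v_\mu=W\st{y'}{\{m_\mu,k\}}$, then $v_2=\dots=v_M$, and therefore
\begin{equation}\label{eq:min}
\sum_{\nu=1}^M\big(\min(v_1,v_\nu)-\min(v_2,v_\nu)\big)=\tilde f_a(y').
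\end{equation}
This is the total contribution of a free choice between the held mark and an arriving mark. By symmetry, a free choice between $k$ and an arriving key of gate $a$ has the same total contribution.

\medskip\noindent\emph{Case 1: the arriving demand is $d_i$, with $i\le r+1$.}
If the supply is $z$, then by (R2) the mark is kept exactly when $y+e_i\in F_{\ell(a)}$, and the contribution is $f_a(y+e_i)$. If the supply is a token, the candidates with two tokens have counter vector $y'=D(y+e_i)$, which belongs to $F_{\ell(a)}$.
\begin{itemize}
\item The token $s_*$ is kept alone and contributes 0.
\item The marks together contribute $\tilde f_a(y')$, by \eqref{eq:min}.
\item If the token is $k$, or a key of an earlier gate linked with $k$, then $\{m,k\}$ is kept. Each such token contributes $f_a(y')$.
\item If it is a key $k'$ of a later gate $a'$ linked with $k$, then $\{m,k'\}$ is kept when $y'\in F_{\ell(a')}$, and $\{k'\}$ is kept otherwise. For a positive arc, the contribution is $f_{a'}(y')$. For a negative arc, $k_{a',2}$ contributes $-f_{a'}(y')$, and $k_{a',3}$ contributes 0 if $M=3$.
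\item For any other key, the mark is discarded by (R3). The candidates without a mark do not depend on $m$, so the contribution is 0.
\end{itemize}
This gives the first two terms of \eqref{eq:signal}.

\medskip\noindent\emph{Case 2: the arriving demand is a test.}
Now $y'=y$. Write $m=m_\mu$. We call $t_0$ and $t_\mu$ exceptional, and the other tests ordinary. Ordinary tests are adjacent to $m$, and exceptional tests are adjacent to all keys of the gates below $N$. The number of ordinary tests adjacent to a given key of a gate below $N$ does not depend on $\mu$.
\begin{itemize}
\item If the supply is $s_*$, it is kept alone. If the supply is $z$, an ordinary test leaves $\{k\}$ and an exceptional test leaves no key. By symmetry, the total contribution is 0.
\item Let the supply be a key $k'$ and the test be ordinary. If $k'=k$, or if $k'$ is an earlier key linked with $k$, then $\{m,k\}$ is kept when the test is adjacent to $k'$. If $k'$ is a later key linked with $k$, the outcome is as in Case 1 when the test is adjacent to $k$. In all other situations the mark is discarded, by (R1) and (R3). We obtain multiples of $f_a(y)$ from keys of the gates up to $a$, and the term $h_ag_a(y)$, where $h_a$ is the number of ordinary tests adjacent to $k$.
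\item Let the supply be a key $k'$ and the test be exceptional, so that a key must serve the test. If $k'$ belongs to an earlier gate, then $\{m,k\}$ is kept by (R2), which contributes $f_a(y)$. The keys of gate $a$ together contribute $\tilde f_a(y)$. If $k'$ belongs to a later gate, then $\{m,k'\}$ or $\{k'\}$ is kept, depending only on $y$ and on that gate. The sum of the resulting values over the $M$ keys of that gate does not depend on $m$.
\item Let the supply be a mark $m_\nu$. If $\nu=\mu$, the ordinary tests leave $\{m,k\}$ and the exceptional ones leave no key. If $\nu\ne\mu$, then $t_0$ leaves no key, $t_\mu$ leaves $\{m_\mu,k\}$, $t_\nu$ leaves $\{m_\nu,k\}$, and the other tests allow a free choice of the mark. Outcomes without a key cancel by symmetry. The total contribution is $(|\mathcal T|-3)\tilde f_a(y)+(M-1)f_a(y)$.
\end{itemize}
This gives the last term of \eqref{eq:signal}. The rate of a later gate appears only through $g_a$.
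\end{proof}

Deleting the terms in $f_a^-$ from \eqref{eq:signal} gives a linear equation with the same source $g_a$. Its operator is positive and has supremum norm $O(\eps)$. It therefore has a unique bounded solution that vanishes outside $F_{\ell(a)}$, which we denote by $\bar f_a$.

\begin{lemma}\label{lem:linear}
Let $a<N$.
\begin{itemize}
\item[(a)] If $M=2$, then $f_a=\bar f_a$. If $M=3$, then $f_a\le\bar f_a$, and the two functions are equal if and only if $\bar f_a\ge0$ everywhere.
\item[(b)] If $g_a\ge0$, then $\bar f_a\ge0$. If moreover $\ell(a)=1$ and $g_a$ is not identically zero, then $\bar f_a(0)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
The linear equation is solved by a Neumann series of positive operators. For $f\ge0$, we have $\Gamma f\ge\eps f$ because $D(y+e_1)=y$, and $\Lambda^{|y|}f(0)\ge\eps^{|y|}f(y)$. This proves (b).

The case $M=2$ of (a) is immediate. If $M=3$, the function $\bar f_a-f_a$ is the Neumann series applied to $\theta\eps^2\Gamma f_a^-+\theta\eps^3\chi'_af_a^-$. It is thus nonnegative, and it vanishes identically only if $f_a\ge0$. Conversely, if $\bar f_a\ge0$, then $\bar f_a$ solves \eqref{eq:signal}. The right-hand side of that equation is a contraction in $f_a$, so $\bar f_a=f_a$.
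\end{proof}

\section{Polynomial Switching Surfaces}\label{sec:poly}

In this section, we choose the circuit and its rates so that a signal takes prescribed values. We first introduce a class of piecewise polynomial functions and show that suitable gates preserve it. We then show that every rational function of this class can be produced as a source, up to a positive factor.

\subsection{Value Function Properties}

\begin{definition}[Piecewise polynomial property]
For $p\ge0$, let $\G_p$ be the space of functions on $\N^r$ whose restriction to each set $\{\tau=i\}$, $i\le r$, is a polynomial of degree at most $p$. The value at 0 is arbitrary, and $\G_{-1}=\mathbb R\one$. For $\ell\le r$, let $\G_p^\ell$ be the subspace of functions that vanish outside $F_\ell$. Let $\Pol_p^\ell\subset\G_p^\ell$ consist of those that agree on $F_\ell$ with a single polynomial of degree at most $p$.
\end{definition}

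These spaces have finite dimension. We call an element rational if its coefficients are rational. From now on, the constants in $O(\cdot)$ may also depend on $p$.

Let $\lambda=4\theta\eps^2$. To \emph{normalize} a signal or a source is to divide it by $\rho\lambda^{|y|}$. Let $a$ be a gate of level $\ell\le r$, and let $\varphi$ and $\psi$ be the normalizations of $\bar f_a$ and $g_a$. Define $D_\ell\varphi(y)=\varphi(Dy)$ for $y\in F_\ell\setminus\{0\}$, and $D_\ell\varphi(y)=0$ elsewhere. The linear equation becomes
\begin{equation}\label{eq:normal}
\varphi=B_a\varphi+K_a(\omega_a\varphi+\psi),
\end{equation}
where $B_a\varphi$ and $K_a\varphi$ vanish outside $F_\ell$ and are given on $F_\ell$ by
\begin{align*}
B_a\varphi(y)&=\theta\eps\Big(\alpha_*\varphi(y)+\eps\lambda\sum_{i=1}^r\varphi(y+e_i)\Big)+\theta\eps^3(\chi_a-h_a\omega_a)\varphi(y),\\
K_a\varphi(y)&=\frac{\alpha_*}4D_\ell\varphi(y)+\theta\eps^2\alpha_*\varphi(0)\one(y)+\theta\eps^3\Big(\sum_{i=1}^r\varphi(D(y+e_i))+h_a\varphi(y)\Big).
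\end{align*}
If $\tau(y)=j$, then $\tau(y+e_i)=\min(i,j)$ and $D(y+e_i)=y+e_i-e_{\min(i,j)}$. Hence $B_a$ preserves $\G_p^\ell$, and $K_a$ maps $\Pol_p^\ell$ into $\G_p^\ell$. As $B_a=O(\eps)$, we can define a map with a rational matrix,
\[
T_a=(I-B_a)^{-1}K_a:\Pol_p^\ell\to\G_p^\ell,\qquad T_a=\tfrac14D_\ell+O(\eps).
\]
For every $H\in\Pol_p^\ell$,
\begin{equation}\label{eq:solve}
\psi=H-\omega_aT_aH\quad\text{implies}\quad\varphi=T_aH.
\end{equation}
Indeed, $T_aH$ then solves \eqref{eq:normal}, and $\lambda^{|y|}T_aH(y)$ is bounded.

\subsection{Value Function Property Preservation}

We say that a gate $a$ of level $\ell\le r$ is \emph{tuned} if
\begin{equation}\label{eq:tuned}
\theta\eps\big(\alpha_*+(r+1-\ell)\eps\lambda\big)+\theta\eps^3\chi_a+\omega_a\big(\alpha_*/4+r\theta\eps^3\big)=1.
\end{equation}
This implies $\omega_a=4+O(\eps)$. A tuned gate acts as a summation: it preserves the piecewise polynomial property and raises the degree by one.

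\begin{lemma}\label{lem:tuned}
For $p\ge0$, the map $I-D_\ell$ is a bijection from $\Pol_p^\ell$ to $\G_{p-1}^\ell$. Put $J_\ell=D_\ell(I-D_\ell)^{-1}$. If $a$ is tuned and $\psi\in\G_{p-1}^\ell$, then $\varphi=L_a\psi$, where the linear map $L_a:\G_{p-1}^\ell\to\G_p^\ell$ has a rational matrix and $L_a=\frac14J_\ell+O(\eps)$.
\end{lemma}

\begin{proof}
Translating a polynomial does not change its terms of highest degree, so $I-D_\ell$ maps $\Pol_p^\ell$ into $\G_{p-1}^\ell$. An element $H$ of its kernel satisfies $H(0)=0$ and $H(y)=H(Dy)$ on $F_\ell$, and is therefore zero. The two spaces have the same dimension, since
\[
1+\sum_{j=1}^{r+1-\ell}\binom{p-1+j}{j}=\binom{p+r+1-\ell}{p}.
\]

For $H\in\Pol_p^\ell$, the same remark gives $B_aH\equiv\bar BH$ and $K_aH\equiv\bar KH$ modulo $\G_{p-1}^\ell$, with the scalars
\[
\bar B=\theta\eps\big(\alpha_*+(r+1-\ell)\eps\lambda\big)+\theta\eps^3(\chi_a-h_a\omega_a),\qquad
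\bar K=\alpha_*/4+\theta\eps^3(r+h_a).
\]
Since $(I-B_a)^{-1}$ preserves $\G_{p-1}^\ell$, we get $T_aH\equiv\bar K(1-\bar B)^{-1}H$. Equation \eqref{eq:tuned} says that $\bar B+\omega_a\bar K=1$. Hence $I-\omega_aT_a$ maps $\Pol_p^\ell$ into $\G_{p-1}^\ell$. It equals $I-D_\ell+O(\eps)$, so it is a bijection. By \eqref{eq:solve}, we can take $L_a=T_a(I-\omega_aT_a)^{-1}$.
\end{proof}

\begin{definition}[Bundle]
A bundle of degree $p$ attached to a gate $a_0$ of level 1 is a family of paths. There is one path for each sign and each sequence $1\le\ell_1\le\dots\le\ell_j\le r$ with $0\le j\le p+1$. It has the form
\[
a_0\to a_1\to\dots\to a_j\to a_{j+1}\to N,
\]
where $a_1,\dots,a_{j+1}$ are new gates of levels $\ell_1,\dots,\ell_j,r+1$ that lie on no other arc. The first arc has the given sign and the others are positive. We call $a_{j+1}$ the \emph{dial} of the path.
\end{definition}

We consider circuits made of some \emph{base gates} of level 1, possibly with arcs between them, one bundle attached to each base gate, and the gate $N$. The base gates are numbered first, and the others in an order compatible with levels and arcs. The base gates and $N$ have rate 1.

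We tune the bundle gates of level at most $r$ in increasing order. Once the earlier rates are known, \eqref{eq:tuned} is a linear equation in $b_a$ with coefficient $1/4+O(\eps)$. If $a'$ is the predecessor of $a$, its solution is $b_a=3-n_{a'a}b_{a'}+O(\eps)$. By induction along each path, $b_a$ is a rational number equal to $1+O(\eps)$ or $2+O(\eps)$, so it lies in $(0,3]$. Only the rates of the dials remain free. The dials come after all gates of level at most $r$, so the operators $T_a$ and $L_a$ do not depend on them.

\begin{proposition}\label{prop:bundle}
Assign to each bundle of degree $p$ a rational function $\psi\in\G_p$. One can compute rational rates in $(0,1]$ for the dials, and a rational $\eta>0$, such that each bundle contributes exactly $\eta\psi$ to the normalized source of its base gate. The required smallness of $\eps$ does not depend on the functions $\psi$.
\end{proposition}

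\begin{proof}
By Lemma~\ref{lem:linear} and backward induction from $f_N\ge0$, every bundle gate has a nonnegative signal, which solves the linear equation.

Let $a$ be a dial. Its signal is supported at 0, and we put $\xi=b_af_a(0)/\rho$. Equation \eqref{eq:signal} at $y=0$ gives $\xi=b_aC_0/(C_1-C_2b_a)$. Here $C_0,C_1,C_2$ are rational numbers determined by the earlier rates, with $C_0\ge\theta\eps^2/2$, and the denominator lies in $[1/2,1]$. Treating the dials in increasing order, we can thus give each $\xi$ any rational value in $(0,\theta\eps^2/2]$, by a rational rate in $(0,1]$.

By Lemma~\ref{lem:tuned}, a path contributes $\xi\Psi$ to the normalized source of $a_0$, where
\[
\Psi=\pm\,(b_{a_1}L_{a_1})\cdots(b_{a_j}L_{a_j})\one\in\G_p
\]
is rational and does not depend on the dials. As $\eps\to0$, $\Psi$ converges to a positive multiple of $\pm J_{\ell_1}\cdots J_{\ell_j}\one$.

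We claim that the functions $J_{\ell_1}\cdots J_{\ell_j}\one$ with $j\le p+1$ and $\ell\le\ell_1\le\dots\le\ell_j$ span $\G_p^\ell$. This is clear for $p=-1$. If it holds for $p-1$, the span contains $\one$ and the spaces $J_i\G_{p-1}^i=D_i\Pol_p^i$ for $\ell\le i\le r$. The functions of $D_i\Pol_p^i$ vanish on $\{\tau<i\}$, and their restrictions to $\{\tau=i\}$ are all the polynomials of degree at most $p$. The claim follows by treating $i=\ell,\dots,r$ in turn, and then the value at 0.

Both signs occur in a bundle, so 0 is an interior point of the convex hull of the limits of the functions $\Psi$. For small $\eps$, the same is true of the functions $\Psi$ themselves. Hence $\psi-\sum\Psi$ is a nonnegative combination of them, and $\psi$ is a combination with strictly positive coefficients. Rational coefficients can be found by linear programming. Multiplying all of them by a small common $\eta$ gives admissible values of $\xi$.
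\end{proof}

\subsection{Structure of the Optimal Policy}

\begin{theorem}\label{thm:universal}
Let $\theta\in(0,1]$ be rational, and let $P$ be an integer polynomial in $r$ variables. There is a model satisfying \eqref{eq:ncond}, with positive rational costs and arrival probabilities, that has demand nodes $d_1,\dots,d_r$, supply nodes $z,m_1,m_2$ and a state $x^0$ with the following property. For every $y\in\N^r$, the state
\[
x(y)=x^0+\sum_{i=1}^ry_ie_{(d_i,z)}
\]
is accessible. In this state, $e_{(d_1,m_1)}$ is optimal if and only if $P(y)\ge0$, $e_{(d_1,m_2)}$ is optimal if and only if $P(y)\le0$, and no other decision is optimal.
\end{theorem}

\begin{proof}
Take $M=2$ and a single base gate, with a bundle of degree $p\ge\deg P$. Consider the linear map that sends $H\in\Pol_p^1$ to the polynomial that agrees with $T_1H$ on $\{y_1\ge1\}$. It is within $O(\eps)$ of $H\mapsto\frac14H(\cdot-e_1)$, so it is invertible. We can therefore choose a rational $H$ with $T_1H(y+2e_1)=P(y)$ for all $y\in\N^r$.

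Apply Proposition~\ref{prop:bundle} to $\psi=H-\omega_1T_1H$. By \eqref{eq:solve} and Lemma~\ref{lem:linear}(a),
\[
f_1(y+2e_1)=\eta\rho\lambda^{|y|+2}P(y).
\]
Let $x^0=\st{3e_1}{\{m_1,m_2,k_{1,1}\}}$. Then $x(y)=\st{y+2e_1}{\{m_1,k_{1,1}\}}+e_{(d_1,m_2)}$, and Lemma~\ref{lem:read} concludes.
\end{proof}

\begin{corollary}\label{cor:threshold}
There is a single model as above for which the following problem is undecidable: given $n$, is $e_{(d_1,m_1)}$ optimal in all the states $x(y)$ with $y_1=n$? Among the $n$ for which it is not, the size of the smallest counterexample is bounded by no computable function of $n$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:universal} to $2P^2-1$, where $P$ represents $E_1$ as in Theorem~\ref{thm:mrdp}. The answer is negative exactly when $n\in E_1$. A computable bound would allow us to decide $E_1$ by a finite search.
\end{proof}

\begin{remark}
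Every pattern of strict signs on a finite subset of $\N^r$ is that of an integer polynomial. For $\theta<1$, the values $W(q)$ are continuous in the costs and the arrival probabilities. Hence every finite pattern of choices between two edges is optimal on an open set of parameters of some graph.
\end{remark}

\section{Undecidability}\label{sec:undec}

The question in Corollary~\ref{cor:threshold} involves infinitely many states. We now take $M=3$ and use the nonlinear terms of \eqref{eq:signal} to transfer it to a single state. By Lemma~\ref{lem:linear}, these terms are active exactly when $\bar f_a$ is negative somewhere. We therefore have to control its sign on all of $\N^r$. We write $y=(y_1,v)$ with $v\in\N^{r-1}$.

\begin{lemma}\label{lem:slice}
Let $a$ be a gate of level 1. Let $P$ be a rational polynomial in $v$ of degree at most $p$, with coefficients at most $\eps$ in absolute value. One can compute a rational $H\in\Pol_{p+2}^1$ such that $T_aH(2,v)=P(v)$ for all $v$, and $T_aH(y)>0$ whenever $y_1\ne2$. The required smallness of $\eps$ does not depend on $P$.
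\end{lemma}

\begin{proof}
We look for $H=H_0+H_1$, where $H_0(y)=(y_1-1)^2(1+|v|)^p$ and $H_1$ is a polynomial in $v$ of degree at most $p$. Let $\mathcal H\subset\G_{p+2}$ be the space of functions whose polynomial pieces have degree at most 2 in $y_1$ and at most $p$ in $v$. It is preserved by $B_a$ and contains $K_aH_0$ and $K_aH_1$. It therefore contains $T_aH_0$ and $T_aH_1$.

The map $H_1\mapsto T_aH_1(2,\cdot)$ equals $\frac14I+O(\eps)$. Since $H_0(1,\cdot)=0$, the polynomial $T_aH_0(2,\cdot)$ has coefficients $O(\eps)$. Thus $T_aH(2,\cdot)=P$ has a unique solution $H_1$, which is rational and has coefficients $O(\eps)$. It follows that, for $y\ne0$,
\[
T_aH(y)=\tfrac14H_0(Dy)+O(\eps)\,(1+y_1)^2(1+|v|)^p.
\]
If $y_1\ne2$, the first coordinate of $Dy$ is not 1, and $H_0(Dy)\ge2^{-p-4}(1+y_1)^2(1+|v|)^p$. This proves the positivity for $y\ne0$.

At $y=0$, the equation $T_aH=B_aT_aH+K_aH$ expresses $(1-O(\eps))T_aH(0)$ as a positive combination of the numbers $T_aH(e_i)$ and of $H(0)=1+O(\eps)$. All of them are positive.
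\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $\theta\in(0,1]$ be rational, where $\theta=1$ stands for the average cost problem. There are a bipartite graph, positive rational costs, a rational demand distribution $\alpha$, a state $x^0$ with six items and two distinct decisions $u_1,u_2\in U_{x^0}$ with the following property. From $n\in\N$, one can compute a positive rational supply distribution $\beta^{(n)}$ for which \eqref{eq:ncond} holds, $x^0$ is accessible, and the set of optimal decisions in $x^0$ is
\begin{itemize}
\item $\{u_1\}$, if the $n$-th Turing machine halts with output 1;
\item $\{u_2\}$, if it halts with output 2;
\item $\{u_1,u_2\}$, otherwise.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:mrdp}, there are integer polynomials $P_1(n,v)$ and $P_2(n,v)$ that represent $E_1$ and $E_2$. We may assume that both use $v\in\N^{r-1}$. Let $p$ bound the degrees of their squares. Take $M=3$ and three base gates $1,2,3$, with a negative arc $1\to2$ and a positive arc $1\to3$. Attach a bundle of degree $p+2$ to each of them, and fix a small enough rational $\eps$. This determines the graph, the costs, $\alpha$, and all rates except those of the dials. Let
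\[
x^0=\st0{\{m_1,m_2,k_{1,1}\}},\qquad u_\mu=e_{(d_*,m_\mu)}.
\]

Now let $n$ be given. For $a\in\{2,3\}$, apply Lemma~\ref{lem:slice} to gate $a$ and to a small positive rational multiple of $2P_{a-1}(n,\cdot)^2-1$. We obtain a polynomial $H^{(a)}$ such that $\varphi_a=T_aH^{(a)}$ takes a negative value if and only if $n\in E_{a-1}$. We apply Proposition~\ref{prop:bundle} with the following targets:
\[
H^{(a)}-\omega_a\varphi_a\ \text{ for the bundle of gate }a\in\{2,3\},\qquad\varphi_2-\varphi_3\ \text{ for the bundle of gate }1.
\]
This defines $\beta^{(n)}$, by a finite computation in rational arithmetic.

By \eqref{eq:solve}, we have $\bar f_a(y)=\eta\rho\lambda^{|y|}\varphi_a(y)$ for $a=2,3$. By Lemma~\ref{lem:linear}(a), the function $\bar f_a-f_a$ is nonnegative, and it is identically zero if and only if $n\notin E_{a-1}$. The bundle of gate 1 contributes $\bar f_2-\bar f_3$ to $g_1$, and the two other arcs contribute $-f_2+f_3$. Therefore
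\[
g_1=(\bar f_2-f_2)-(\bar f_3-f_3).
\]
We apply Lemma~\ref{lem:linear} to gate 1, recalling that $E_1$ and $E_2$ are disjoint.
\begin{itemize}
\item If $n\in E_1$, then $g_1\ge0$ and $g_1\ne0$. Hence $f_1(0)=\bar f_1(0)>0$.
\item If $n\in E_2$, then $g_1\le0$ and $g_1\ne0$. By linearity, $f_1(0)\le\bar f_1(0)<0$.
\item Otherwise, $g_1=0$, and $f_1=\bar f_1=0$.
\end{itemize}
Lemma~\ref{lem:read}, with $d=d_*$, concludes.
\end{proof}

\begin{corollary}\label{cor:main}
Fix the graph, the costs, $\alpha$ and $x^0$ of Theorem~\ref{thm:main}. Let the input be a rational supply distribution that satisfies \eqref{eq:ncond}.
\begin{itemize}
\item[(a)] No algorithm decides whether $u_1$ is optimal in $x^0$.
\item[(b)] No algorithm outputs an optimal decision in $x^0$, or a program for an optimal stationary policy.
\item[(c)] No algorithm outputs the optimal decision in $x^0$ within a computable time bound, even if it only has to succeed when this decision is unique.
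\end{itemize}
\end{corollary}

\begin{proof}
In each case, we run the algorithm on $\beta^{(n)}$ and accept $n$ if the answer favors $u_1$. For a policy, we evaluate it at $x^0$ and use Lemma~\ref{lem:average}(b). In (c), we reject when the time bound is exceeded. The accepted integers form a decidable set that contains $E_1$ and avoids $E_2$, which is impossible.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that the optimal control of dynamic bipartite matching models is undecidable, for the discounted cost and for the average cost. This holds with independent arrivals and positive linear costs, on a fixed graph and in a fixed state. We have also shown that the choice between two edges can follow the sign of any integer polynomial of the queue lengths. Effective descriptions of the optimal policy, such as those of \cite{CDB,CDB22}, must therefore rely on assumptions on the graph or on its parameters.

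Our results concern exact optimality. The value differences that we use are very small, and nothing here prevents the computation of nearly optimal policies. Our graphs have cycles and our costs are far from uniform, so decidability for acyclic graphs, or for unit costs, is not settled here. It would also be interesting to know whether a single model with rational parameters can have no computable optimal policy, and whether the construction extends to non-bipartite graphs with single arrivals.

\appendix

\section{Proof of Proposition~\ref{prop:estimate}}\label{app:estimate}

We keep the costs fixed and prove the estimate for $W=W_\vartheta$, uniformly over the discount factors $\vartheta<1$ with $(1-\eps)\theta\le\vartheta\le\theta$. This includes $\vartheta=\theta$ if $\theta<1$. The proposition is equivalent to a bound on differences of values between states with the same $D^{|S|}y$, so the case $\theta=1$ follows by letting $\vartheta\uparrow1$. The letter $C$ denotes constants that do not depend on $\vartheta$, $\eps$, the rates or the state. We write $W_*(y)=W\st y{\{s_*\}}$.

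Call an arrival \emph{regular} if it is $(d_*,s_*)$. Let $\sigma\ge1$ be the first time at which the regular arrivals outnumber the others, and let $I$ be the number of irregular arrivals up to that time. Then $\sigma=2I+1$ and $\mathbb P(I=i)\le(C\eps)^i$. Let $\Delta\in\N^r$ count the counter items that arrive up to time $\sigma$, where each test is counted as an item $d_1$. Let $J$ be the number of tokens that arrive up to time $\sigma$. We have $|\Delta|\le I\le J-1$.

Start from $q=\st yS$, and put $\bar y=D^{|S|}y$. The $|S|$ most expensive items of $y$ are among the $|S|+|\Delta|$ most expensive items of $y+\Delta$. Hence
\[
y^*:=D^{|S|+J-1}(y+\Delta)=D^{J-1}(\bar y+\Delta)
\]
depends on $(y,S)$ only through $\bar y$. We define
\[
G(\bar y)=\E\Big[\sum_{n=1}^{\sigma-1}\vartheta^nc\st{\bar y}\emptyset+\vartheta^\sigma W_*(y^*)\Big].
\]

\paragraph{Upper bound.}
Let $|S|\le3$, and use the following policy up to time $\sigma$. A test that arrives with $s_*$ is matched with it. Any other test is matched as soon as an adjacent token is available. Nothing else is matched before $\sigma$. At least $I+1$ tokens $s_*$ and at most $I$ tests arrive, so at time $\sigma$ all tests are served and some $s_*$ remains. We keep one $s_*$ and discard the other tokens, which leads to $\st{y^*}{\{s_*\}}$.

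At a time $1\le n<\sigma$, the items other than tests cost at most $c\st{\bar y}\emptyset+Cn$, by \eqref{eq:cost}. The expected sum of the terms $Cn$ is $O(\eps)$. It remains to bound the cost of the waiting tests.

If $I=0$, there is none. If $I=1$, a test can wait only at time 1, and only if it is adjacent to no token of $S$ and arrives without $s_*$. This contributes at most $w(S)+O(\eps)$, since a given test arrives without $s_*$ with probability $\eps^2+O(\eps^3)$. If $I=i\ge2$, a test can wait only if some test arrives without $s_*$. This event, together with $I=i$, has probability at most $\eps(C\eps)^i$, and the waiting tests then cost at most $Ci^2\eps^{-2}$ in total. The sum over $i\ge2$ is $O(\eps)$. Therefore
\begin{equation}\label{eq:upper}
W(q)\le c(q)+w(S)+G(\bar y)+C\eps\qquad\text{for }|S|\le3.
\end{equation}

\paragraph{Lower bound.}
Choose $L\ge1$ with $\vartheta':=\vartheta(1+2/L)<1$. Let $\delta\ge0$ be the least number such that
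\begin{equation}\label{eq:delta}
W(q')\ge W_*(D^{l-1}y')-\delta(L+|q'|)\qquad\text{for }q'=\st{D^{l-j}y'}{j\,s_*},
\end{equation}
for all $y'\in\N^r$, $l\ge1$ and $0\le j\le l$. Here $j\,s_*$ stands for $j$ copies of $s_*$. The number $\delta$ is finite, because $W$ is nonnegative and grows at most linearly. We will show that it is zero.

Follow an optimal policy from $q=\st yS$, where $S$ now has any size. By time $n$, at most $|S|+n$ of the initial counter items have been matched. At most $n$ of the initial items $z$ have been matched, since $q$ does not contain both $z$ and $d_*$. The items other than tests thus cost at least $c\st{\bar y}\emptyset-Cn$ at time $n$. If the first arrival is $(t,z)$ and $t$ is adjacent to no token of $S$, then $\sigma>1$ and $t$ waits at time 1. This adds an expected cost of at least $(1-\eps)w(S)$.

Let $j$ be the number of tokens left at time $\sigma$, and let $l=|S|+J$. Replace every remaining token by $s_*$ and every remaining test by $d_1$. By Lemma~\ref{lem:improve}, the value of the state at time $\sigma$ is at least $W(q')$, where $q'=\st{D^{l-j}(y+\Delta)}{j\,s_*}$ and $|q'|\le|q|+2\sigma$. We apply \eqref{eq:delta} and the inequality $\vartheta^\sigma(L+|q|+2\sigma)\le\vartheta'(L+|q|)$, and obtain
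\begin{equation}\label{eq:lower}
W(q)\ge c(q)+w(S)+G(\bar y)-C\eps-\vartheta'\delta(L+|q|).
\end{equation}

Finally, take $q'$ as in \eqref{eq:delta} with $j\ne1$. Apply \eqref{eq:lower} to $q'$ and \eqref{eq:upper} to $\st{D^{l-1}y'}{\{s_*\}}$. In both cases the argument of $G$ is $D^ly'$. The quantity $c+w$ is larger by at least 1 for $q'$. This follows from \eqref{eq:cost} if $j\ge2$, and from \eqref{eq:cost} and $w(\emptyset)\ge\gamma_1+2$ if $j=0$. For small $\eps$, \eqref{eq:delta} therefore holds with $\vartheta'\delta$ in place of $\delta$. It holds trivially for $j=1$. Thus $\delta\le\vartheta'\delta$, and $\delta=0$. The proposition follows from \eqref{eq:upper} and \eqref{eq:lower}. \qed

\section{Proof of Lemma~\ref{lem:average}}\label{app:average}

\paragraph{Part (a).}
Let $\vartheta<1$ be any discount factor. From a state $q$, match nothing until the first time $n\ge1$ at which the regular arrivals are at least as many as all other pairs, the initial ones included. The system can then be emptied, because $d_*$ and $s_*$ are adjacent to the whole opposite side. This time has an exponential tail, so the expected cost until then is bounded by a finite $C(q)$. Hence $W_\vartheta(q)\le C(q)+\vartheta W_\vartheta(0)$. This gives the upper bound, and for $q=0$ it gives $(1-\vartheta)W_\vartheta(0)\le C(0)$.

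From the empty system, if nothing is matched for $|q|/2$ steps, the state is $q$ with some probability $p_q>0$. Using the upper bound for the finitely many other outcomes, we get
\[
W_\vartheta(0)\le C'(q)+p_qW_\vartheta(q)+(1-p_q)W_\vartheta(0)
\]
for a finite $C'(q)$. So $W_\vartheta(q)-W_\vartheta(0)\ge-C'(q)/p_q$. Since $W_\vartheta\ge c$, the function $W_\vartheta$ attains its minimum. At a minimizer $q$, \eqref{eq:bellman} gives $c(q)\le(1-\vartheta)W_\vartheta(q)\le C(0)$. The minimizers thus lie in a fixed finite set, and the lower bound is uniform in $q$.

\paragraph{Part (b).}
For $\theta<1$, a policy that takes a nonoptimal decision with positive probability is not optimal. The claim follows by induction along the path that leads to the accessible state.

Let $\theta=1$, and consider a stationary policy with average cost $g^*$ from the empty system. The costs are positive, so the time averages of the distributions of the state after the matchings are tight. A limit point $\pi$ is an invariant probability with $\pi(c)\le g^*$. Let $q^+$ be the state that follows $q$ under the policy. For $\vartheta<1$, put
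\[
Z_\vartheta(q)=c(q)+\vartheta\,\E[W_\vartheta(q^+)]-W_\vartheta(q)\ge0.
\]
The function $W_\vartheta$ grows at most linearly and is thus integrable, so $\pi(Z_\vartheta)=\pi(c)-(1-\vartheta)\pi(W_\vartheta)$. Along the sequence of Theorem~\ref{thm:sennott}, $(1-\vartheta)W_\vartheta$ converges pointwise to $g^*$, and $Z_\vartheta(q)$ converges to $\E[W_1(q^+)-V_1(q+A)]$. Applying Fatou's lemma to both sequences, we find that this last limit vanishes on the support of $\pi$. From every state of the support, the policy therefore takes an optimal decision after every arrival.

The support is closed under the transitions of the policy, so it suffices to show that it contains the empty state. Let $q_*=\st0{\{s_*\}}$. For this starting state, $y^*=0$ in Appendix~\ref{app:estimate}, and \eqref{eq:upper} gives $(1-\vartheta)W_\vartheta(q_*)\le c(q_*)+O(\eps)$. Hence $g^*\le c(q_*)+O(\eps)$. Every state other than 0 and $q_*$ costs at least $c(q_*)+1$, so the support contains 0 or $q_*$. If a test arrives with $z$ in $q_*$, then by Proposition~\ref{prop:rule} the only optimal decision empties the system. Thus the support contains 0. \qed

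\end{document}
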